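# Properness of quasilinear systems: the sharp condition on the domain, and no continuity of the coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krömer and Lilli decomposed bounded Sobolev sequences on unbounded domains into five pieces, and deduced a properness criterion for quasilinear systems in divergence form. They assumed a uniformly Lipschitz domain, uniformly Hölder continuous coefficients and $p<N$. We prove their theorems for merely measurable coefficients subject to growth conditions, for all $1<q\le p<\infty$, and on every open set satisfying a weak Hardy-type condition. For $q=p$ this condition is necessary and sufficient, both for the decomposition and for a properness criterion covering all operators of standard growth.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^N$ be open and let $1<q\le p<\infty$. Put $s=Np/(N-p)$ if $p<N$; otherwise fix any $s\in[p,\infty)$. Let
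$$X=W_0^{1,p}(\Omega;\mathbb R^M)\cap W_0^{1,q}(\Omega;\mathbb R^M),\qquad \|u\|_X=\|u\|_{1,p}+\|u\|_{1,q},$$
where $\|u\|_{1,r}^r=\int|u|^r+|\nabla u|^r$. Functions are extended by zero outside $\Omega$. We study
$$F:X\to X',\qquad F(u)[\varphi]=\int_\Omega g(x,u,\nabla u)\cdot\varphi+Q(x,u,\nabla u):\nabla\varphi .$$
We call $F$ *proper* if every bounded sequence $(u_n)$ for which $F(u_n)$ converges has a convergent subsequence. Put
$$a(\mu)=|\mu|^q+|\mu|^s,\quad b(\xi)=|\xi|^q+|\xi|^p,\quad e(\mu,\xi)=a(\mu)+b(\xi),\quad e[u]=e(u,\nabla u).$$

A bounded sequence $\rho_n\ge0$ in $L^1(\Omega)$ is

- *tight* if $\limsup_n\int_{\Omega\setminus B_R}\rho_n\to0$ as $R\to\infty$;
- *non-concentrating* if $\limsup_n\sup_{|S|\le\delta}\int_S\rho_n\to0$ as $\delta\to0$;
- *non-spreading* if $\limsup_n\int\min\{\delta,\rho_n\}\to0$ as $\delta\to0$.

We apply these words to a bounded sequence $(u_n)\subset X$ when they apply to $e[u_n]$. A sequence of functions *escapes* if on each ball it vanishes for all large $n$. A sequence of sets escapes if its indicator functions do. We distinguish five types of bounded sequences in $X$.

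| Type | Properties |
|---|---|
| 0 | tight and non-concentrating |
| 1 | tight, and the measure of $\{u_n\ne0\}$ tends to $0$ |
| 2 | escaping, and the measure of $\{u_n\ne0\}$ tends to $0$ |
| 3 | escaping, non-concentrating and non-spreading |
| 4 | escaping, and $u_n\to0$ in $W^{1,\infty}$ |

Consider the following conditions on a bounded sequence.

- **(a)** $(u_n)$ has type 0, and $F(u_n)$ converges.
- **(b), (c), (d), (e)** $(u_n)$ has type 1, 2, 3, 4 respectively, and $F(u_n)\to F(0)$.

### Previous results

On bounded domains, the decomposition into types 0 and 1 is due to Kristensen [11] and Fonseca–Müller–Pedregal [6]. For the associated additivity of functionals under a Lipschitz condition, see [6, 7].

On unbounded domains, the best result I know for these operators is that of Krömer and Lilli [13, Lemma 3.21, Theorems 4.4 and 4.5]. They assume that $p<N$ and that $\Omega$ is uniformly Lipschitz. They also assume that $Q$ and $g$, apart from a subcritical term, satisfy weighted Hölder conditions in $(\mu,\xi)$, uniformly in $x$. They prove that:

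- every bounded sequence has a subsequence that is a sum of five sequences of types 0–4;
- $F$ is asymptotically additive along this sum;
- $F$ is proper if and only if every sequence satisfying one of (a)–(e) has a convergent subsequence.

Their types require only convergence to zero in $W^{1,\infty}_{\rm loc}$ in place of escaping. Krömer [12] treats related compactness questions under linear differential constraints.

The Hölder conditions give uniform continuity on bounded sets, which is the key assumption of [13]. Without them, Ackermann [2] obtained two-term splittings for Carathéodory nonlinearities $f(x,u)$ that do not involve the gradient, assuming subcritical growth or local strong convergence. He also showed that the classical Brézis–Lieb splitting can fail for oscillating nonlinearities of critical growth.

### New results

Let $d(x)=\min\{1,\operatorname{dist}(x,\mathbb R^N\setminus\Omega)\}$. Our condition on the domain is
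$$\sup\Big\{\,\big|\{x\in\Omega:|u(x)|>d(x)\}\big|\ :\ u\in W_0^{1,r}(\Omega),\ \|u\|_{1,r}\le1\Big\}<\infty .\tag{H$_r$}$$

The coefficient $A=(g,Q)$ is only assumed to be Lebesgue$\,\otimes\,$Borel measurable in $(x,(\mu,\xi))$. With primes denoting conjugate exponents, put
$$e^*(\gamma,P)=\min\{|\gamma|^{q'},|\gamma|^{s'}\}+\min\{|P|^{q'},|P|^{p'}\}.$$
We use two growth conditions.

**(G1)** There are $C$ and $0\le h\in L^1(\Omega)$ with $e^*(A(x,\mu,\xi))\le Ce(\mu,\xi)+h(x)$.

**(G2)** For each $\varepsilon>0$ there are $C_\varepsilon$ and $0\le h_\varepsilon\in L^1(\Omega)$ with
$$e^*\big(A(x,\mu,\xi)-A(x,0,\xi)\big)\le\varepsilon b(\xi)+C_\varepsilon a(\mu)+h_\varepsilon(x).$$

Condition (G1) is the standard growth condition, critical growth included. Neither condition implies continuity. For example, both hold for $A=A_1(x,\xi)+A_2(x,\mu)$ whenever $A_1$ and $A_2$ satisfy (G1).

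**Theorem A.** *Assume (H$_p$) and (H$_q$). Every bounded sequence in $X$ has a subsequence with a decomposition $u_n=U_n^0+\dots+U_n^4$, where $(U_n^i)$ has type $i$, such that the following holds simultaneously for all $A$ satisfying (G1) and (G2):*
$$F(u_n)-F(U_n^0)-\sum_{i=1}^4\big(F(U_n^i)-F(0)\big)\to0\quad\text{in }X'.\tag{1}$$
*If $F(u_n)$ converges, then $F(U_n^0)$ has the same limit, and $F(U_n^i)\to F(0)$ for $i=1,\dots,4$.*

*The analogue of (1) holds in $L^1(\Omega)$ for $u\mapsto L(\cdot,u,\nabla u)$, for every measurable scalar integrand $L$ satisfying (G1) and (G2) with $|\cdot|$ in place of $e^*$.*

Like the hypotheses of [13], condition (G2) generally excludes $Q=c(x,u)|\nabla u|^{p-2}\nabla u$. To cover such operators too, we modify two of the five conditions.

- **(b′)** $(u_n)$ is the sum of a convergent sequence and one of type 1, and $F(u_n)$ converges.
- **(c′)** $(u_n)$ is the sum of a sequence tending to $0$ in $X$ and one of type 2, and $F(u_n)\to F(0)$.

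**Theorem B.** *Assume (H$_p$), (H$_q$) and (G1).*

1. *$F$ is proper if and only if every bounded sequence satisfying one of (a), (b′), (c′), (d), (e) has a convergent subsequence.*
2. *If (G2) also holds, the same is true with the original list (a)–(e).*

Call $\Omega$ *reduced* if $B\setminus\Omega$ has positive Sobolev $p$-capacity for every open ball $B\not\subset\Omega$. This is only a normalization. Adding to $\Omega$ all balls that violate it produces a reduced set and adds only a set of capacity zero, so $X$ and $F$ are unchanged [9, Chapters 2 and 4].

**Theorem C.** *Let $q=p$ and let $\Omega$ be reduced. The following are equivalent.*

1. *(H$_p$) holds.*
2. *Every bounded sequence in $X$ has a subsequence that is a sum of five sequences of types 0–4.*
3. *The criterion of Theorem B(1) is valid for every $A$ satisfying (G1).*

*In statement 2 the types may also be understood in the weaker sense of [13]. In statement 3 one may restrict to Carathéodory coefficients with $Q$ strictly monotone in $\xi$.*

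For $q<p$ we prove only sufficiency. Section 7 shows that Theorem B(2) fails if either the condition on $\Omega$ or (G2) is dropped. Section 8 shows that the hypotheses of [13] imply ours.

Condition (H$_r$) holds in each of the following cases.

- The set $\{x\in\Omega:d(x)<\delta\}$ has finite measure for some $\delta>0$; use Chebyshev's inequality. This covers all open sets of finite measure and the complements of all compact sets.
- Hardy's inequality $\int_\Omega|u/d|^r\le C\|u\|_{1,r}^r$ holds on $W^{1,r}_0(\Omega)$. By Lewis [14], this is so if the complement is uniformly $r$-fat. This covers every simply connected plane domain for all $r>1$, and every open set for $r>N$.

### Methods and credit

We use Lipschitz truncation [1], with $|u|/d$ included in the definition of the good set as in Koskela–Zhong [10]. An exhaustion argument modelled on Nikishin's factorization theorem [17] turns (H$_r$) into a weak-type inequality. This is too weak to select one good truncation level, as is done in [5], so we average over many levels.

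To remove continuity, we correct the pieces so that they are exactly disjoint outside sets of negligible energy. This uses a version of Alberti's Lusin theorem for gradients [3]; see [15, 4] for versions with general measures. The necessity proof uses a logarithmic extremal problem, in the spirit of Maurey's factorization arguments [16].

## 2. Preliminaries

We use the following standard facts.

- By Sobolev's inequality, $(u_n)$ is bounded in $X$ if and only if $e[u_n]$ is bounded in $L^1$. The same holds for convergence to zero.
- Each of $a,b,e,e^*$ satisfies a triangle inequality up to a constant factor.
- $\nabla u=0$ a.e. on $\{u=0\}$.
- Composition with a Lipschitz map vanishing at $0$ preserves $W_0^{1,r}$.
- A continuous function in $W^{1,r}(\mathbb R^N)$ that vanishes outside $\Omega$ lies in $W_0^{1,r}(\Omega)$.

We also use a diagonal principle. If $\alpha_{n,k}\ge0$ and $\lim_k\limsup_n\alpha_{n,k}=0$, then $\alpha_{n,k_n}\to0$ whenever $k_n\to\infty$ slowly enough. Likewise, if the sets $(E_{n,k})_n$ escape for each $k$, then so do the sets $E_{n,k_n}$.

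Write $Du=(u,\nabla u)$ and $A[u]=A(\cdot,u,\nabla u)$. Young's inequality, with the small factor placed on either side, gives
$$|\zeta\cdot Du|\le\varepsilon\big(e^*(\zeta)+e[u]\big)+C_\varepsilon\min\{e^*(\zeta),e[u]\}.\tag{2}$$
Hence $F$ is well defined under (G1). Also, fields $\zeta_n$ with $\int e^*(\zeta_n)\to0$ define functionals tending to $0$ in $X'$.

**Lemma 1.** *Sequences of types 1–4 tend weakly to $0$ in $X$. If $(u_n)$ and $(v_n)$ have types $i\neq j$, then $\int\min\{e[u_n],e[v_n]\}\to0$.*

*Proof.* Sequences of types 1–4 tend to $0$ locally in measure, and $X$ is reflexive. This gives the first claim.

The second claim is immediate if one sequence is tight and the other escapes. It is also immediate if one is non-concentrating and the other vanishes outside sets of measure tending to $0$. This leaves $(i,j)=(3,4)$. There the integral is at most $\int\min\{e[u_n],\|e[v_n]\|_\infty\}$, which tends to $0$ because $(u_n)$ is non-spreading. ∎

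A pair of sequences $(v_n,w_n)$ in $X$ is a *splitting* if $v_n+w_n$ is bounded and
$$\int_{\{w_n\ne0\}}e[v_n]\to0.$$
Considering $\{w_n=0\}$ and its complement separately, we get
$$e[v_n]+e[w_n]\le Ce[v_n+w_n]+o_{L^1}(1).\tag{3}$$
So both parts are bounded, and they inherit tightness and non-concentration from their sum.

The splitting is *exact* if in addition
$$\int_{\{v_n\ne0\}}a(w_n)+\int_{\{\nabla v_n\ne0\}}b(\nabla w_n)\to0 .\tag{4}$$

## 3. Splitting by levels

For an open unit lattice cube $K$, let $K^*$ be the concentric open cube of side 3. Let $\theta_K\in C_c^\infty(K^*;[0,1])$ be translates of one function, with $\theta_K=1$ on $K$. Then
$$\sum_K\|\theta_Ku\|_{1,r}^r\le C_0\|u\|_{1,r}^r.\tag{5}$$

**Lemma 2.** *If (H$_r$) holds, there are a set $Z_r\subset\Omega$ of finite measure and a constant $C$ such that*
$$|\{|u|>\lambda d\}\setminus Z_r|\le C\lambda^{-r}\|u\|_{1,r}^r\qquad(u\in W_0^{1,r}(\Omega),\ \lambda>0).$$

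*Proof.* Let $\Lambda$ be the supremum in (H$_r$). Call a measurable set $E\subset\Omega$ *bad* if $0<|E|\le1$ and some $u\in W_0^{1,r}(\Omega)$ satisfies $|u|>d$ on $E$ and $(\Lambda+1)\|u\|_{1,r}^r\le|E|$. Let $Z_r$ be the union of a maximal disjoint family of bad sets. Such a family is countable.

Suppose $|Z_r|>\Lambda$. Then finitely many members $E_i$ have total measure in $(\Lambda,\Lambda+1]$. For the corresponding functions $u_i$, put $u=\max_i|u_i|$. Then $\|u\|_{1,r}^r\le\sum\|u_i\|_{1,r}^r\le1$ and $|\{u>d\}|>\Lambda$, a contradiction. So $|Z_r|\le\Lambda$.

By maximality, for any $u$ and $K$ the set $K\cap\{|u|>d\}\setminus Z_r$ is not bad. Its measure is therefore at most $(\Lambda+1)\|\theta_Ku\|_{1,r}^r$. Sum over $K$, use (5), and replace $u$ by $u/\lambda$. ∎

From here to the end of Section 5 we assume (H$_p$) and (H$_q$). Put
$$Z=Z_p\cup Z_q,\qquad\Phi(\lambda)=\lambda^q+\lambda^p,\qquad\kappa(\lambda)=\min\{\lambda,\lambda^{p/s}\}.$$
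With $\mathcal M$ the Hardy–Littlewood maximal operator, define on $\Omega$
$$f_u=\mathcal M(|\nabla u|)+|u|^{s/p}+|u|/d\qquad(u\in X).$$
Then $e[u]\le2\Phi(f_u)$ a.e.

Apply the maximal inequality, Chebyshev's inequality and Lemma 2 to the three terms of $f_u$, with both exponents $r=p,q$. Since $|u|^{sr/p}\le a(u)$, we obtain
$$|\{f_u>\lambda\}|\le\frac C{\Phi(\lambda)}\int e[u]+|Z\cap\{|u|>\lambda d/3\}|<\infty .$$
If $u_n\rightharpoonup0$ in $X$, then $|u_n|/d\to0$ in measure on $Z$, by Rellich's theorem. For such sequences and each fixed $\lambda>0$,
$$\limsup_n|\{f_{u_n}>\lambda\}|\le\frac C{\Phi(\lambda)}\limsup_n\int e[u_n].\tag{6}$$
If $u=0$ on $B_{2R}$, then $f_u\le CR^{-N/p}\|u\|_X$ on $\Omega\cap B_R$. Therefore, for fixed $\lambda>0$,
$$\text{if }(u_n)\text{ is bounded and escapes, then the sets }\{f_{u_n}>\lambda\}\text{ escape.}\tag{7}$$

Outside a null set we have the classical inequality
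$$|u(x)-u(y)|\le C|x-y|\big(\mathcal M(|\nabla u|)(x)+\mathcal M(|\nabla u|)(y)\big).$$
Also $|u|\le\lambda d$ on $\{f_u\le\lambda\}$. So the function equal to $u$ on $\{f_u\le\lambda\}$, minus a null set, and to $0$ outside $\Omega$ is $C\lambda$-Lipschitz and bounded by $\kappa(\lambda)$. Extend it to a $C\lambda$-Lipschitz function on $\mathbb R^N$ and project its values onto the ball of radius $\kappa(\lambda)$. Since $\{f_u>\lambda\}$ has finite measure, this gives $T_\lambda u\in X$ with
$$DT_\lambda u=Du\ \text{ a.e. on }\{f_u\le\lambda\},\qquad|T_\lambda u|\le\kappa(\lambda),\qquad|\nabla T_\lambda u|\le C\lambda .\tag{8}$$
In particular $e[T_\lambda u]\le C\Phi(\lambda)$.

**Lemma 3.** *Let $u_n\rightharpoonup0$ in $X$. Along a subsequence, there is a splitting $(v_n,w_n)$ with $u_n=v_n+w_n$ of each of the following two kinds.*

- **High:** *$(v_n)$ is non-concentrating and $|\{w_n\ne0\}|\to0$.*
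- **Low:** *$v_n\to0$ in $W^{1,\infty}$ and $(w_n)$ is non-spreading.*

*If $(u_n)$ escapes, so do $(v_n)$ and $(w_n)$.*

*Proof.* Put $f_n=f_{u_n}$ and $m_n(\lambda)=\int_{\{f_n\le\lambda\}}e[u_n]$. Pass to a subsequence such that $m_n(\lambda)\to m(\lambda)$ for every $\lambda\in2^{\mathbb Z}$. The function $m$ is bounded and nondecreasing, so it has limits $m(0)$ and $m(\infty)$.

Let $\lambda_k=2^k$ in the high case and $\lambda_k=4^{-k}$ in the low case. Define
$$v_{n,k}=\frac1k\sum_{j=1}^kT_{2^j\lambda_k}u_n,\qquad E_{n,k}=\{f_n>\lambda_k\}.$$
Then $v_{n,k}=u_n$ outside $E_{n,k}$.

For $x\in E_{n,k}$, let $l$ be the number of $j\in\{1,\dots,k\}$ with $2^j\lambda_k<f_n(x)$. For a.e. such $x$, the terms with $j>l$ and their gradients equal $u_n(x)$ and $\nabla u_n(x)$. By (8) and summation of geometric series, the values of the first $l$ terms sum to at most $C\kappa(2^l\lambda_k)$ in modulus, and their gradients to at most $C2^l\lambda_k$. Since $e(\mu/k,\xi/k)\le k^{-q}e(\mu,\xi)$, we get on $E_{n,k}$
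$$e[v_{n,k}]\le Ce[u_n]\mathbf 1_{\{f_n\le2^k\lambda_k\}}+Ck^{-q}\sum_{j=1}^k\Phi(2^j\lambda_k)\mathbf 1_{\{f_n>2^j\lambda_k\}} .$$
By (6),
$$\limsup_n\int_{E_{n,k}}e[v_{n,k}]\le C\big(m(2^k\lambda_k)-m(\lambda_k)\big)+Ck^{1-q}.$$
In both cases the right side tends to $0$ as $k\to\infty$.

Let $k_n\to\infty$ slowly, and put $v_n=v_{n,k_n}$, $w_n=u_n-v_n$ and $E_n=E_{n,k_n}$. We can arrange that
$$\int_{E_n}e[v_n]\to0,\qquad m_n(\lambda_{k_n})-m(\lambda_{k_n})\to0 .$$
By (7) we can also arrange that $E_n$ escapes if $u_n$ does. By (6) we can arrange that $|E_n|\to0$ in the high case. Since $w_n=0$ outside $E_n$, the pair is a splitting.

Fix $\tau\in2^{\mathbb Z}$. In the high case, divide $\Omega$ into $\{f_n\le\tau\}$, $\{\tau<f_n\le\lambda_{k_n}\}$ and $E_n$. This gives
$$\limsup_n\sup_{|S|\le\delta}\int_Se[v_n]\le2\Phi(\tau)\delta+m(\infty)-m(\tau).$$
Letting $\delta\to0$ and then $\tau\to\infty$ shows that $(v_n)$ is non-concentrating.

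In the low case, $\|v_n\|_{W^{1,\infty}}\le C2^{-k_n}\to0$. Dividing $E_n$ into $\{f_n>\tau\}$ and $\{\lambda_{k_n}<f_n\le\tau\}$ gives
$$\limsup_n\int\min\{\delta,e[w_n]\}\le C\delta/\Phi(\tau)+C\big(m(\tau)-m(0)\big).$$
Letting $\delta\to0$ and then $\tau\to0$ shows that $(w_n)$ is non-spreading. ∎

## 4. Exact splittings

In the following version of Alberti's theorem, the exceptional set is measured with a weight, while the norms are unweighted. Write $\|G\|=\|G\|_{L^p}+\|G\|_{L^q}$.

**Lemma 4.** *Let $O\subset\Omega$ be open, $G\in(L^p\cap L^q)(O;\mathbb R^{M\times N})$, $0\le\rho\in L^1(O)$ and $0<\varepsilon<1$. There is $z\in X$, vanishing outside $O$, with*
$$\|z\|_X\le C\varepsilon^{-1}\|G\|,\qquad\int_{O\cap\{\nabla z\ne G\}}\rho\le\varepsilon\int_O\rho .$$
*The constant $C$ is independent of $O,G,\rho,\varepsilon$.*

*Proof.* We first find $z\in X$, vanishing outside $O$, and $S\subset O$ with
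$$\|z\|_X\le C\varepsilon^{-1}\|G\|,\qquad\int_S\rho\le\varepsilon\int_O\rho,\qquad\|(G-\nabla z)\mathbf 1_{O\setminus S}\|\le\tfrac14\|G\|.\tag{9}$$
We may assume $G\ne0$. Choose $H\in C_c^\infty(O)$, with columns $H_1,\dots,H_N$, such that $\|G-H\|\le\|G\|/8$.

Let $\vartheta=\varepsilon/(2N)$. Let $\sigma$ be a 1-periodic Lipschitz function with $\sigma'=1$ on $(0,1-\vartheta)$ and $\sigma'=1-1/\vartheta$ on $(1-\vartheta,1)$. Put
$$z^{(k)}(x)=\frac1k\sum_{i=1}^N\sigma(kx_i)H_i(x),\qquad S^{(k)}=\{x\in O:\sigma'(kx_i)\ne1\text{ for some }i\}.$$
As $k\to\infty$, both $z^{(k)}$ and $\partial_iz^{(k)}-\sigma'(kx_i)H_i$ tend to $0$ uniformly, with supports in a fixed compact set. By the Riemann–Lebesgue lemma, $\limsup_k\int_{S^{(k)}}\rho\le N\vartheta\int_O\rho$. So (9) holds for large $k$.

Now put $G_0=G$. For $j\ge1$, apply (9) to $G_{j-1}$ with $2^{-j}\varepsilon$ in place of $\varepsilon$, obtaining $z_j$ and $S_j$. Put $G_j=(G_{j-1}-\nabla z_j)\mathbf 1_{O\setminus S_j}$. Then $\|G_j\|\le4^{-j}\|G\|$, so $z=\sum_jz_j$ converges in $X$ and satisfies the norm bound.

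On $O\setminus\bigcup_jS_j$ we have $G-\sum_{i\le j}\nabla z_i=G_j$ for all $j$. Hence $\nabla z=G$ a.e. there. Finally, $\int_{\bigcup S_j}\rho\le\varepsilon\int_O\rho$. ∎

**Lemma 5.** *Let $(v_n,w_n)$ be a splitting. There is a sequence $z_n\to0$ in $X$ such that $(v_n-z_n,w_n+z_n)$ is an exact splitting and*
$$|\{z_n\ne0\}\setminus\{w_n\ne0\}|\to0.$$
*If $(w_n)$ escapes, so does $(z_n)$.*

*Proof.* Fix $0<\varepsilon<1$. We omit the index $n$. The symbol $o(1)$ refers to $n\to\infty$ with $\varepsilon$ fixed, and $C$ is independent of $n$ and $\varepsilon$. Put $E=\{w\ne0\}$.

*Separating the values.* Let $\Pi(\mu,t)$ be the nearest-point projection of $\mu\in\mathbb R^M$ onto the closed ball of radius $t\ge0$. It is 1-Lipschitz in each variable. Put $z'=\Pi(v,\varepsilon^2|w|)\in X$. Then
$$|z'|\le|v|\mathbf 1_E,\qquad|\nabla z'|\le(|\nabla v|+\varepsilon^2|\nabla w|)\mathbf 1_E,$$
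so $\|z'\|_X\le C\varepsilon^2+o(1)$. On $S=E\cap\{z'\ne v\}$ we have $|w|\le\varepsilon^{-2}|v|$. Hence $\int_Sa(w)=o(1)$.

*Separating the gradients.* By outer regularity, choose an open set $O\subset\Omega$ that contains $S$ up to a null set and satisfies
$$\int_{O\setminus S}(1+e[v]+e[w])\le1/n.$$
If $(w_n)$ escapes, we choose these open sets to escape too. Then
$$\int_{E\cup O}e[v]+\int_Oa(w)=o(1).$$
Apply Lemma 4 on $O$ with $G=\nabla(v-z')$ and $\rho=b(\nabla w)$. Since $\|G\|\le C\varepsilon^2+o(1)$, the resulting function $z''$ satisfies $\|z''\|_X\le C\varepsilon+o(1)$.

Put $z=z'+z''$, $\tilde v=v-z$ and $\tilde w=w+z$. Then $\tilde w=0$ outside $E\cup O$, and $D\tilde v=0$ a.e. on $E\setminus O$. Consequently
$$\int_{\{\tilde w\ne0\}}e[v]+\int_{\{\tilde v\ne0\}}a(w)=o(1),\qquad\int_{\{\nabla\tilde v\ne0\}}b(\nabla w)\le\int_{O\cap\{\nabla z''\ne G\}}\rho\le C\varepsilon .$$
Replacing $v,w$ by $\tilde v,\tilde w$ in the integrands costs a constant factor and an additional term $C\int e[z]\le C\varepsilon+o(1)$. Now let $\varepsilon=\varepsilon_n\to0$ slowly. ∎

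**Proposition 6.** *Every bounded sequence in $X$ has a subsequence with decompositions into bounded sequences*
$$u_n=V_n+Y_n,\qquad V_n=U_n^0+U_n^1,\qquad Y_n=W_n+U_n^2,\qquad W_n=U_n^4+U_n^3,$$
*with the following properties. The sequence $(U_n^i)$ has type $i$. The pairs $(U_n^0,U_n^1)$, $(W_n,U_n^2)$ and $(U_n^4,U_n^3)$ are exact splittings. Finally,*
$$\int_{\{V_n\ne0\}\cap\{Y_n\ne0\}}\big(e[V_n]+e[Y_n]\big)\to0.\tag{10}$$

*Proof.* We pass to subsequences without relabelling.

*Step 1.* We may assume that $\int_{B_R}e[u_n]\to\ell(R)$ for each $R\in\mathbb N$. Choose integers $R_n\to\infty$ so slowly that the integrals of $e[u_n]$ over $B_{R_n}$ and over $B_{R_n+1}$ both tend to $\sup_R\ell(R)$. Put
$$V_n=\min\{1,(R_n+1-|x|)_+\}\,u_n,\qquad Y_n=u_n-V_n.$$
We have $e[V_n]+e[Y_n]\le Ce[u_n]$. Hence $(V_n)$ is tight, $(Y_n)$ escapes, and (10) holds.

*Step 2.* We may assume $V_n\rightharpoonup V$. Let $(v_n,w_n)$ be a high splitting of $V_n-V$. Since $|\{w_n\ne0\}|\to0$, the pair $(V+v_n,w_n)$ is a splitting of $V_n$. Both parts are tight by (3). Lemma 5 turns this pair into an exact splitting $(U_n^0,U_n^1)$ with the required types.

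*Step 3.* The sequence $(Y_n)$ escapes, so it is weakly null. Apply Lemma 5 to a high splitting of $Y_n$. We obtain an exact splitting $(W_n,U_n^2)$ in which $(U_n^2)$ has type 2, and $(W_n)$ escapes and is non-concentrating.

*Step 4.* Let $(v_n,w_n)$ be a low splitting of $W_n$. Then $(v_n)$ has type 4 and, by (3), $(w_n)$ has type 3. Let $z_n$ be given by Lemma 5. It need not be small in $W^{1,\infty}$, so we truncate it.

Since $z_n\to0$ in $X$ and $z_n$ escapes, (6) and (7) give $\tau_n\to0$ such that the sets $S_n=\{f_{z_n}>\tau_n\}$ escape and $|S_n|\to0$. By (8), $\hat z_n=T_{\tau_n}z_n$ escapes and tends to $0$ both in $X$ and in $W^{1,\infty}$. Thus
$$U_n^4=v_n-\hat z_n,\qquad U_n^3=w_n+\hat z_n$$
have types 4 and 3. Outside $S_n$ this pair coincides with the exact splitting $(v_n-z_n,w_n+z_n)$. Moreover $\int_{S_n}(e[U_n^3]+e[U_n^4])\to0$ by non-concentration. So $(U_n^4,U_n^3)$ is an exact splitting. ∎

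## 5. Proofs of Theorems A and B

Take the decomposition of Proposition 6, which does not depend on $A$. Steps 1–3 use only (G1).

**Step 1: a telescoping sum.** Define
$$A_n^0=A[U_n^0],\qquad A_n^1=A[V_n]-A[U_n^0],\qquad A_n^2=A[Y_n]-A[W_n],$$
$$A_n^3=A[W_n]-A[U_n^4],\qquad A_n^4=A[U_n^4]-A[0],$$
and let $F_n^i[\varphi]=\int A_n^i\cdot D\varphi$. The field
$$A[u_n]-\sum_{i=0}^4A_n^i=A[u_n]-A[V_n]-A[Y_n]+A[0]$$
vanishes a.e. outside $\{V_n\ne0\}\cap\{Y_n\ne0\}$. These sets escape, so (G1) and (10) give
$$\int e^*\Big(A[u_n]-\sum_iA_n^i\Big)\to0,\qquad\text{hence}\qquad F(u_n)-\sum_iF_n^i\to0\ \text{ in }X'.\tag{11}$$

For $i\ge1$ we have $A_n^i=A[v_n+U_n^i]-A[v_n]$, where $(v_n,U_n^i)$ is a splitting; for $i=4$ take $v_n=0$. This field vanishes outside $\{U_n^i\ne0\}$. These sets escape or have measure tending to $0$, so the integral of any fixed $L^1$ function over them tends to $0$. Thus (G1) gives
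$$e^*(A_n^i)\le Ce[U_n^i]+o_{L^1}(1)\quad(i\ge1),\qquad e^*(A_n^0)\le Ce[U_n^0]+h.\tag{12}$$

**Step 2: if $F(u_n)$ converges, then $F_n^i\to0$ for $i\ge1$.** Suppose this fails for some $i\ge1$. Along a subsequence there are $\varphi_n$ with $\|\varphi_n\|_X\le1$ and $F_n^i[\varphi_n]\ge c>0$. Along a further subsequence, Proposition 6 gives $\varphi_n=\sum_{j=0}^4\varphi_n^j$ with $(\varphi_n^j)$ of type $j$.

By (2), (12) and Lemma 1, $F_n^l[\varphi_n^j]\to0$ whenever $l\ne j$. For $l=0$ we also use that $\int_{\{\varphi_n^j\ne0\}}h\to0$. With (11) we get
$$F_n^i[\varphi_n]=F_n^i[\varphi_n^i]+o(1)=F(u_n)[\varphi_n^i]+o(1).$$
The right side tends to $0$, because $F(u_n)$ converges in norm and $\varphi_n^i\rightharpoonup0$. This is a contradiction.

**Step 3: proof of Theorem B(1).** If $F$ is proper, the stated condition obviously holds. Conversely, assume the condition, and let $(u_n)$ be bounded with $F(u_n)$ convergent. By (11) and Step 2, $F(U_n^0)$ and $F(V_n)$ converge, while $F(U_n^4)$, $F(W_n)$ and $F(Y_n)$ tend to $F(0)$. Passing to successive subsequences, we find:

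1. $U_n^0$ converges, by (a).
2. $V_n=U_n^0+U_n^1$ converges, by (b′).
3. $U_n^4\to0$, by (e) and Lemma 1.
4. Hence $W_n=U_n^4+U_n^3$ has type 3, and $W_n\to0$ by (d) and Lemma 1.
5. $Y_n=W_n+U_n^2$ converges, by (c′).

So $u_n=V_n+Y_n$ converges along a subsequence.

**Step 4: proof of Theorems A and B(2).** Now assume (G2) as well. Let $(v,w)=(v_n,w_n)$ be one of the three exact splittings, and put
$$\Delta=A[v+w]-A[v]-A[w]+A[0].$$
We claim that $\int e^*(\Delta)\to0$.

The field $\Delta$ vanishes a.e. outside $S=\{v\ne0\}\cap\{w\ne0\}$. By exactness, and because $(w_n)$ has type 1, 2 or 3,
$$\int_S\big(e[v]+a(w)+h+h_\varepsilon\big)\to0\qquad\text{for each fixed }\varepsilon.\tag{13}$$

On $S\cap\{\nabla v\ne0\}$, condition (G1) gives $e^*(\Delta)\le C(e[v]+a(w)+b(\nabla w)+h)$. The integral over this set tends to $0$ by (13) and (4).

On $S\cap\{\nabla v=0\}$ we have
$$\Delta=\big[A(x,v+w,\nabla w)-A(x,0,\nabla w)\big]-\big[A(x,w,\nabla w)-A(x,0,\nabla w)\big]-\big[A[v]-A[0]\big].$$
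Apply (G2) to the first two brackets and (G1) to the third. With $C$ independent of $\varepsilon$,
$$e^*(\Delta)\le C\varepsilon\,b(\nabla w)+C'_\varepsilon\big(e[v]+a(w)+h+h_\varepsilon\big).$$
By (13), $\limsup_n\int e^*(\Delta)\le C\varepsilon$ for every $\varepsilon>0$. This proves the claim.

Thus $\int e^*(A_n^i-A[U_n^i]+A[0])\to0$ for $i=1,2,3$. For $i=4$ the integrand is zero. Together with (11) this proves (1), and Step 2 gives the convergence of the individual terms. The proofs of (11) and of the claim apply unchanged to a scalar integrand, with $|\cdot|$ in place of $e^*$. This proves Theorem A.

Theorem B(2) follows: if $F(u_n)$ converges, the five components satisfy (a)–(e) respectively. ∎

## 6. Proof of Theorem C

Theorems A and B show that statement 1 implies statements 2 and 3. Assume that (H$_p$) fails. We show that both statements fail.

Write $\|u\|=\|u\|_{1,p}$ and $\rho[u]=|u|^p+|\nabla u|^p$. Scalar functions are regarded as elements of $X$ by multiplying them by a fixed unit vector.

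Reducedness is used only as follows. If $u\in X\cap W^{1,\infty}$, its zero extension is Lipschitz. It vanishes quasi-everywhere outside $\Omega$ [9, Theorem 4.5], hence everywhere outside $\Omega$. Therefore
$$|u|\le\|u\|_{W^{1,\infty}}\,d.\tag{14}$$

### Step 1: localization

We construct lattice cubes $K_j$ with pairwise disjoint $K_j^*$, nonempty open sets $E_j\subset K_j$ with $E_j\Subset\Omega$, numbers $t_j\to\infty$, and functions $0\le\psi_j\in W_0^{1,p}(\Omega)$ vanishing outside $K_j^*$, such that
$$\psi_j\ge t_jd\ \text{ on }E_j,\qquad\|\psi_j\|^p\le m_j:=|E_j|\le1,\qquad\sum_jm_j=\infty.\tag{15}$$

Fix $t$ and $R$. By density and Fatou's lemma, there are functions $u=|\phi|$ with $\phi\in C_c^\infty(\Omega)$, $\|u\|\le1$ and $|\{u>d\}|$ arbitrarily large. Put $E_K=K\cap\{u>d\}$ and $\psi_K=t\theta_Ku$.

By (5), the cubes with $\|\psi_K\|^p>|E_K|$ contribute at most $C_0t^p$ to $\sum_K|E_K|$. The cubes for which $K^*$ meets $B_R$ contribute at most $C(R+1)^N$. Discard both families, and all cubes with $E_K$ empty.

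For suitable $u$, the remaining finitely many cubes contribute at least $3^N$. One residue class modulo $3\mathbb Z^N$ then contributes at least $1$, and its enlarged cubes are disjoint. Repeat this for $t=1,2,\dots$, each time taking $B_R$ to contain all previously chosen enlarged cubes. This gives (15).

### Step 2: an extremal problem

Let $\mathcal C_j$ be the set of nonnegative functions in $W_0^{1,p}(\Omega)$ that vanish outside $K_j^*$. On $\mathcal C_j$ consider
$$J(u)=\int_{E_j}\log u-\|u\|^p.$$
We have $J\le0$ and $J(\psi_j)>-\infty$. Choose $u_j\in\mathcal C_j$ with $J(u_j)\ge\sup J-m_j$.

Comparison with $u_j/2$ gives $(1-2^{-p})\|u_j\|^p\le(1+\log2)m_j$. For $\phi\in\mathcal C_j$ we also compare with $\max\{u_j,\phi\}$, using $\|\max\{u_j,\phi\}\|^p\le\|u_j\|^p+\|\phi\|^p$. We obtain
$$\|u_j\|^p\le4m_j,\qquad\int_{E_j}\log^+\frac{\phi}{u_j}\le m_j+\|\phi\|^p\quad(\phi\in\mathcal C_j).\tag{16}$$

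### Step 3: normalization

Fix $n$. For every $j$,
$$\sum_{i\ge1}2^i|\{\rho[u_j]>2^i\}|\le2\|u_j\|^p\le8m_j .$$
So there is $i(j)\in\{1,\dots,n^2\}$ for which the corresponding term is at most $8m_j/n^2$. For some value $i$, the indices with $i(j)=i$ satisfy $\sum m_j=\infty$. Since $m_j\le1$ and $t_j\to\infty$, we can choose a finite set $I_n$ of these indices with
$$\nu_n:=\sum_{j\in I_n}m_j\in[n2^i,n2^i+1],\qquad t_j\ge n(n2^i+1)^{1/p}\quad(j\in I_n).$$
Define
$$y_n=\nu_n^{-1/p}\sum_{j\in I_n}u_j,\qquad\Psi_n=n^{-1}\nu_n^{-1/p}\sum_{j\in I_n}\psi_j,\qquad O_n=\bigcup_{j\in I_n}E_j .$$
The cubes $K_j^*$ are disjoint, so (15) gives
$$\|\Psi_n\|\le1/n,\qquad\Psi_n\ge d\ \text{ on }O_n,\qquad|O_n|=\nu_n\ge2n.\tag{17}$$
By (16) and the choice of $i$,
$$\|y_n\|^p\le4,\qquad|\{\rho[y_n]>1/n\}|\le\sum_{j\in I_n}|\{\rho[u_j]>2^i\}|\le16/n .\tag{18}$$
For $0\le\varphi\in W_0^{1,p}(\Omega)$, insert $\phi=\nu_n^{1/p}\theta_{K_j}\varphi$ in (16) and sum over $I_n$. By (5),
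$$\int_{O_n}\log^+\frac{\varphi}{y_n}\le\nu_n\big(1+C_0\|\varphi\|^p\big).\tag{19}$$

### Step 4: statement 2 fails

Suppose that a subsequence of $(y_n)$ has a decomposition $y_n=\sum_iU_n^i$, in our sense or in that of [13]. In either sense:

- $|\{U_n^1+U_n^2\ne0\}|\to0$;
- $U_n^4\to0$ in $W^{1,\infty}$;
- for $R_n=U_n^0+U_n^3$, the sequence $\rho[R_n]$ is non-concentrating and non-spreading, since tight sequences are non-spreading.

By (18) and the first two properties, $|\{\rho[R_n]>\delta\}|\to0$ for every $\delta>0$. Now
$$\|R_n\|^p\le\int\min\{\delta,\rho[R_n]\}+\int_{\{\rho[R_n]>\delta\}}\rho[R_n],$$
so the third property gives $\|R_n\|\to0$.

Put $\varphi_n=|R_n|+\Psi_n$. Then $\|\varphi_n\|\to0$. By (14) and (17), $|U_n^4|\le\Psi_n$ on $O_n$ for large $n$. Hence $y_n\le\varphi_n$ on $O_n$ outside a set of measure $o(1)$. Applying (19) to $9\varphi_n$ gives
$$(\nu_n-o(1))\log9\le\nu_n(1+o(1)),$$
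which is impossible.

### Step 5: statement 3 fails

Let $Q_0(\xi)=\min\{1,|\xi|\}|\xi|^{p-2}\xi$, and define
$$g(\mu)=|\mu|^{p-2}\mu,\qquad Q(x,\mu,\xi)=Q_0(\xi)+\Big(1-\frac{|\mu|}{d(x)}\Big)_+|\xi|^{p-2}\xi .$$
These are Carathéodory functions satisfying (G1). Moreover $Q$ is strictly monotone in $\xi$, and $F(0)=0$. We check that each of the five conditions gives a convergent subsequence.

*Condition (a).* By tightness we may assume that $u_n\rightharpoonup u$ in $X$, and that $u_n\to u$ in $L^p$ and a.e. Then $F(u_n)[u_n-u]\to0$. By dominated convergence, $Q(x,u_n,\nabla u)\to Q(x,u,\nabla u)$ in $L^{p'}$. Therefore
$$\int\big(Q(x,u_n,\nabla u_n)-Q(x,u_n,\nabla u)\big):\nabla(u_n-u)\to0 .$$
The integrand is at least $(Q_0(\nabla u_n)-Q_0(\nabla u)):\nabla(u_n-u)$. Since $Q_0$ is continuous and strictly monotone, and the gradients are bounded in $L^p$, we get $\nabla u_n\to\nabla u$ in measure. Vitali's theorem gives $u_n\to u$ in $X$.

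*Condition (b′).* Write $u_n=v_n+w_n$, with $v_n$ convergent and $w_n$ of type 1. Let $S_n=\{w_n\ne0\}$. Then $F(u_n)[w_n]\to0$ and $\int_{S_n}\rho[v_n]\to0$, so
$$o(1)=\int_{S_n}A[u_n]\cdot Du_n\ge\int_{S_n}\rho[u_n]-|S_n| .$$
Hence $w_n\to0$ in $X$.

*Conditions (c′), (d), (e).* Here $F(u_n)[u_n]\to0$. So $u_n\to0$ in $L^p$, and $\int_{\{|\nabla u_n|>\delta\}}|\nabla u_n|^p\to0$ for each $\delta>0$. Under (c′) or (d) the sequence is non-spreading, so $u_n\to0$ in $X$. Under (e), inequality (14) gives $|u_n|\le d/2$ for large $n$. Then $\|u_n\|^p\le2F(u_n)[u_n]\to0$.

*The operator is not proper.* Choose $\eta\in C_c^\infty(O_n;[0,1])$ with $\int\eta^p\ge n$. Normalizing $\eta(x)\sin(kx_1)$, for sufficiently large $k$, gives $\phi_n\in C_c^\infty(O_n)$ with
$$\|\nabla\phi_n\|_{L^p}=1,\qquad\|\nabla\phi_n\|_\infty\le Cn^{-1/p},\qquad\|\phi_n\|_{L^p}\le1/n,\qquad|\phi_n|\le d .$$
Put $u_n=2\Psi_n+\phi_n$. By (17), $u_n\to0$ in $L^p$ and $\|u_n\|\to1$. So no subsequence converges in $X$.

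On $O_n$ we have $|u_n|\ge d$, and outside $O_n$ we have $\phi_n=0$. Hence
$$|Q(x,u_n,\nabla u_n)|\le C\big(|\nabla\Psi_n|^{p-1}+|\nabla\phi_n|^p\big).$$
The right side tends to $0$ in $L^{p'}$, because $\int|\nabla\phi_n|^{pp'}\le\|\nabla\phi_n\|_\infty^{p'}$. Thus $F(u_n)\to0$, and $F$ is not proper. ∎

## 7. Two examples

**Example 1: the criterion (a)–(e) can fail for a semilinear operator on a smooth domain.** Let $N\ge3$, $M=1$ and $p=q=2$. Choose a locally finite set $\{x_j\}$ with $\operatorname{dist}(x,\{x_j\})\le\exp(-|x|)$ for all $x$. Choose radii such that the balls $B_{2r_j}(x_j)$ are disjoint and $\sum r_j^{N-2}<\infty$. Let
$$\Omega=\mathbb R^N\setminus\bigcup_j\overline{B_{r_j}(x_j)},\qquad F(u)=-\Delta u+\frac{u^3}{1+u^2}.$$
The coefficients satisfy the hypotheses of [13].

Under (a), a subsequence converges in $L^2$. Then $(-\Delta+1)u_n$ converges in $X'$, so $u_n$ converges in $X$.

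Under (b)–(e), testing with $u_n$ gives $\nabla u_n\to0$ in $L^2$, hence $u_n\to0$ in $L^{2N/(N-2)}$. Under (b), (c) or (d) the sequence is non-spreading, so $u_n\to0$ in $L^2$ too. Under (e) the same follows from $|u_n|\le\|\nabla u_n\|_\infty\exp(-|x|)$.

However, $F$ is not proper. Take $\eta\in C_c^\infty(B_2;[0,1])$ with $\eta=1$ near $\overline{B_1}$, and put $\psi=\sum_j\eta((\cdot-x_j)/r_j)\in W^{1,2}(\mathbb R^N)$. The functions $u_n=n^{-N/2}\eta(\cdot/n)(1-\psi)\in X$ satisfy
$$\|\nabla u_n\|_{L^2}\to0,\qquad\|u_n\|_\infty\to0,\qquad\|u_n\|_{L^2}\to\|\eta\|_{L^2}>0.$$
So $F(u_n)\to0$, and no subsequence converges.

**Example 2: (G2) cannot be dropped from Theorem B(2).** Let $\Omega=(0,1)$, $M=1$, $p=q=2$, $g=0$ and
$$Q(\mu,\xi)=\arctan\xi+(1-|\mu|)_+\xi .$$
Condition (a) gives a convergent subsequence, by the monotonicity argument of Section 6, Step 5. Under (b), $u_n\to0$ uniformly, so $\|u_n'\|_{L^2}^2\le2F(u_n)[u_n]\to0$. Sequences satisfying (c), (d) or (e) are eventually zero.

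Now let $u\in X$ equal $2$ on an interval. Let $w_n\ge0$ be tent functions with shrinking supports in that interval and $\|w_n'\|_{L^2}=1$. The functional $F(u+w_n)-F(u)$ is represented by $\arctan w_n'$, which tends to $0$ in $L^2$. So $F$ is not proper.

## 8. The hypotheses of Krömer and Lilli imply ours

**The domain.** In a Lipschitz domain in the sense of [13], every $x\in\Omega$ with $d(x)$ below a fixed threshold lies in a ball $B_R(y)$ with $y\in\partial\Omega$, such that $B_{2R}(y)\setminus\Omega$ is bi-Lipschitz equivalent to a half-ball of radius $2R$. The bi-Lipschitz constant is uniform.

A boundary point nearest to $x$ lies in $B_{2R}(y)$, and $d(x)<R$. It follows that $|B_{2d(x)}(x)\setminus\Omega|\ge c\,d(x)^N$. Poincaré's inequality then gives the pointwise Hardy inequality
$$|u(x)|\le Cd(x)\mathcal M(|\nabla u|)(x)$$
at almost all such points; see [8]. The maximal inequality and Chebyshev's inequality yield (H$_r$) for every $r>1$.

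**The coefficients.** We use the notation of [13, Section 4], where $g=g_1+g_2$ and $s=p^*>q$. Put
$$h=h_q^q+h_p^p+h_{p^*}^{p^*},\qquad t=h(x)+e(\mu,\xi),\qquad\omega_r(t)=t^{1/q'}+t^{1/r'}.$$
For $r\ge q$ and $0\le\eta\le1$,
$$|\zeta|\le C\eta\,\omega_r(t)\quad\Longrightarrow\quad\min\{|\zeta|^{q'},|\zeta|^{r'}\}\le C'\eta t.\tag{20}$$
Their conditions (Q:1) and (g:1) give $|Q|\le C\omega_p(t)$ and $|g|\le C\omega_s(t)$. So (G1) holds.

Next, $|\mu|+|\mu|^{s/p}\le2\min\{a(\mu)^{1/q},a(\mu)^{1/p}\}$. Their Hölder conditions (Q:2) and (g:2) therefore give
$$|Q(x,\mu,\xi)-Q(x,0,\xi)|\le C(a(\mu)/t)^{\alpha/p}\omega_p(t),$$
and the same bound for $g_1$ with $\omega_s$. By (20) and Young's inequality, $Q$ and $g_1$ satisfy (G2).

Finally, (g:1) gives
$$|g_2|\le Ch_\infty t^{1/q'}+C(h/t)^{\varrho/s}\omega_s(t),$$
where $h_\infty$ is bounded and tends to $0$ at infinity. By (20), the second term contributes at most $\varepsilon t+C_\varepsilon h$ to $e^*$. Since $s'<q'$, the first contributes at most
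$$C\min\{h_\infty^{q'}t,\,t^{s'/q'}\}\le\varepsilon t+C_\varepsilon\mathbf 1_{B_{R(\varepsilon)}}.$$
So $g_2$ satisfies (G2) as well. Theorems A and B(2) therefore contain Theorems 4.4 and 4.5 of [13].
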